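\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\opt}{\mathrm{opt}}

\title{A short proof for diversity maximization in doubling metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diversity maximization asks for $k$ points of a finite metric space that are as spread out as possible. Cevallos, Eisenbrand and Morell proved that three versions of this task, remote-clique, remote-star and remote-bipartition, have polynomial time approximation schemes in doubling metrics, even if the distances are raised to a fixed power $q\geq 1$.

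We give a short, self-contained proof of their theorem. We replace the distance by a surrogate for which all three problems can be solved exactly, and we bound the error by one pointwise inequality. The proof needs no structural theorem about optimal solutions, no guessing of parameters and no subroutine for approximate min-bisection. An approximation scheme for min-bisection comes out as a corollary.
\end{abstract}

\section{Introduction}

In a \emph{diversity maximization} problem, the input is a metric space $(X,d)$ on $n$ points together with an integer $2\leq k\leq n$. The goal is a $k$-set $T\subseteq X$ on which a given measure of spread is largest. Fix a real number $q\geq 1$ and write $d^q(u,v)$ for $d(u,v)^q$. We consider the following measures.
\begin{itemize}
\item \emph{Remote-clique}: $\displaystyle \cl^q(T):=\frac12\sum_{u,v\in T}d^q(u,v)$.
\item \emph{Remote-star}: $\displaystyle \st^q(T):=\min_{w\in T}\sum_{v\in T}d^q(w,v)$.
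\item \emph{Remote-bipartition}: $\displaystyle \bp^q(T):=\min_{A\subseteq T,\ |A|=\lfloor k/2\rfloor}\ \sum_{u\in A,\ v\in T\setminus A}d^q(u,v)$.
\end{itemize}
The main theorem of Cevallos, Eisenbrand and Morell~\cite{CEM} gives a polynomial time approximation scheme (PTAS) for each of them when the doubling dimension of $X$ is bounded. That is, for every fixed $\epsilon>0$, a $k$-set with at least $1-\epsilon$ times the optimal value can be found in polynomial time.

\subsection*{Contributions of this paper}

We reprove this theorem for all three objectives, all real $q\geq1$ and both parities of $k$ (Theorem~\ref{thm:main}).

The proof in~\cite{CEM} first shows that an optimal solution contains every point outside a certain ball, using a different exchange argument for each objective. The algorithm guesses the ball and rounds the points inside it, and the rounding is again analyzed for each objective. The outside points keep their positions, so evaluating $\bp^q$ on a rounded solution remains a min-bisection problem. A second approximation scheme, with its own decomposition and error analysis, is developed for that purpose. Our proof replaces these steps as follows.

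\begin{enumerate}
\item After normalization, each objective is a minimum of $L_q$-averages of $d$ over \emph{product sets} $A\times B$. One error analysis therefore covers all three, and Minkowski's inequality takes care of the power $q$.
\item A greedy matching supplies a center and a scale that work for all $k$-sets simultaneously. Nothing is guessed, and nothing needs to be known about optimal solutions.
\item We round the distant points as well. They all move \emph{to the center}, and each pays an additive charge for the move. This leaves constantly many positions, so both the maximum over $T$ and the minimum over bipartitions can be computed exactly.
\end{enumerate}

The price is a running time exponent of order $\epsilon^{-2D}$ in doubling dimension $D$. Remark~\ref{rem:time} lowers it to $\epsilon^{-D}\log(1/\epsilon)$. In~\cite{CEM} it is of order $\epsilon^{-D}\log(1/\epsilon)$ for remote-bipartition and $\epsilon^{-D}$ for the other two problems. We do not revisit the further results of~\cite{CEM} on hardness and on a faster scheme for remote-clique with $q=1$.

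\subsection*{Related work}

The closest work is~\cite{CEM}. From it we keep the plan of separating a central ball from outliers, rounding the ball to a net and enumerating multiplicities.

For $q=1$ and general metrics, Hassin, Rubinstein and Tamir~\cite{HRT} used matchings to approximate remote-clique within a constant factor, including the greedy matching that we use. Chandra and Halld\'orsson~\cite{CH} applied matchings to remote-star and remote-bipartition. Our Lemma~\ref{lem:center} is an estimate of the same kind.

Abboud, Cohen-Addad, Lee and Manurangsi~\cite{ACLM} gave a quasipolynomial scheme for remote-clique with $q=1$ in general metrics. They force the outliers into the solution by a structural lemma, and observe that the contribution of very distant points hardly depends on which central points are chosen. Our surrogate rests on the same observation. Points far from the bulk are also treated separately in the metric bisection scheme of Fernandez de la Vega, Karpinski and Kenyon~\cite{FKK}. What we add is the explicit surrogate and its product-form error bound (Lemma~\ref{lem:error}), which handle the selection of $T$ and its bisection together. No result of these papers is used in our proof.

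\paragraph{Organization of the paper.}
Section~\ref{s:prelim} puts the three objectives in a common form. Section~\ref{s:PTAS} proves the theorem, and Section~\ref{s:BP} derives the corollary on min-bisection.

\section{Preliminaries}\label{s:prelim}

The space $X$ has \emph{doubling dimension} at most $D$ if every ball can be covered by at most $2^D$ balls of half the radius. Throughout, $D$ and $q$ are constants. Arithmetic operations, including powers and roots, are counted at unit cost.

A \emph{cell decomposition of radius $r$} of a set $Y\subseteq X$ is built greedily. Choose an unassigned point of $Y$ as a new cell center, assign to it all unassigned points of $Y$ within distance $r$, and repeat. If $Y$ lies in a ball of radius $R\geq r$, this creates at most $(4R/r)^D$ cells. Indeed, $\lceil\log_2(2R/r)\rceil$ applications of the doubling property cover $Y$ by at most that many balls of radius $r/2$, and no such ball contains two centers.

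For a function $\varphi:X\times X\to\mathbb R_{\geq0}$ and nonempty sets $A,B\subseteq X$, let
\[
 \varphi[A,B]:=\bigg(\frac1{|A|\,|B|}\sum_{u\in A,\ v\in B}\varphi(u,v)^q\bigg)^{1/q}
\]
be the $L_q$-norm of $\varphi$ under the uniform distribution on $A\times B$. Inside the brackets we identify a point with the singleton containing it. Minkowski's inequality on $A\times B\times C$ turns the triangle inequality for points into one for nonempty sets:
\begin{equation}\label{eq:triangle}
 d[A,B]\leq d[A,C]+d[C,B].
\end{equation}

Fix one of the three problems. The \emph{splits} of a $k$-set $T$ are the following pairs $(A,B)$:
\begin{itemize}
\item for remote-clique, the single pair $(T,T)$;
\item for remote-star, the pairs $(\{w\},T)$ with $w\in T$;
\item for remote-bipartition, the pairs $(A,T\setminus A)$ with $A\subseteq T$ and $|A|=\lfloor k/2\rfloor$.
\end{itemize}
In every split, $|B|\geq k/2$, and either $B=T$ or $A$ and $B$ partition $T$. Define
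\[
 f(T):=\min_{(A,B)\text{ split of }T}d[A,B]
 \qquad\text{and}\qquad
 \opt:=\max_{|T|=k}f(T).
\]
The diversity of $T$ equals $f(T)^q$ times $k^2/2$, $k$ or $\lfloor k/2\rfloor\lceil k/2\rceil$, respectively. Since $(1-\epsilon/q)^q\geq1-\epsilon$ for $0<\epsilon\leq 1$, it is enough to find a $k$-set $T$ with $f(T)\geq(1-\epsilon/q)\,\opt$.

\section{A PTAS for all three diversity problems}\label{s:PTAS}

\begin{theorem}[Cevallos, Eisenbrand and Morell]\label{thm:main}
Fix $q\geq1$ and $D\geq0$. Each of $\cl^q$, $\st^q$ and $\bp^q$ admits a PTAS on metric spaces of doubling dimension at most $D$.
\end{theorem}

The idea is that a point $u$ far from the center $z$ of the instance is at distance about $d(z,u)$ from most points of any solution. We can therefore forget where $u$ is and remember only this number. We begin by finding the center.

\subsection{A center and a scale}

\begin{lemma}\label{lem:center}
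In time $O(n^2k)$ one can compute a point $z\in X$ and a number $\rho\leq18\,\opt$ such that $d[z,B]\leq\rho$ for every $B\subseteq X$ with $|B|\geq k/2$.
\end{lemma}

\begin{proof}
Let $m:=\lfloor k/2\rfloor$. For $i=1,\dots,m$, match two distinct unmatched points $x_i,y_i$ at the largest possible distance $\ell_i$. Then $\ell_1\geq\dots\geq\ell_m$. Set
\[
 z:=x_m,\qquad \lambda:=\Big(\frac1m\sum_{i=1}^m\ell_i^q\Big)^{1/q},\qquad \rho:=3\lambda .
\]
The point $z$ was available in every step. Hence $x_i$ and $y_i$ are within distance $\ell_i$ of $z$, and every point that stays unmatched is within distance $\ell_m\leq\lambda$ of $z$. If $|B|\geq k/2\geq m$, then
\[
 \sum_{v\in B}d^q(z,v)\leq 2m\lambda^q+|B|\lambda^q\leq3|B|\lambda^q,
\]
so $d[z,B]\leq\rho$.

To bound $\rho$, take a $k$-set $T$ containing all matched points, and a split $(A,B)$ of $T$ with $d[A,B]=f(T)\leq\opt$. By~\eqref{eq:triangle}, $d[A,A]\leq2d[A,B]$. As $d[A,T]^q$ is a convex combination of $d[A,A]^q$ and $d[A,B]^q$, we get $d[A,T]\leq2\,\opt$. Also by~\eqref{eq:triangle}, $\ell_i\leq d[A,x_i]+d[A,y_i]$. Convexity of $t\mapsto t^q$ and $k\leq3m$ now give
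\[
 m\lambda^q\leq2^{q-1}\sum_{u\in T}d[A,u]^q=2^{q-1}k\cdot d[A,T]^q\leq\tfrac32\,m\,(4\,\opt)^q .
\]
Thus $\lambda\leq6\,\opt$.
\end{proof}

\subsection{The algorithm}

Let $0<\epsilon\leq1$ and $\delta:=\epsilon/(150q)$. Compute $z$ and $\rho$ as in Lemma~\ref{lem:center}. If $\rho=0$, then the diameter $\ell_1$ is zero and any $k$-set is optimal. Otherwise, rescale the metric so that $\rho=1$.

\subsubsection*{Rounding the instance}

Write $a(u):=d(z,u)$. Call $u$ an \emph{outlier} if $a(u)>1/\delta$, and an \emph{inner point} otherwise. Take a cell decomposition $C_1,\dots,C_N$ of radius $\delta$ of the inner points, so that $N\leq(4/\delta^2)^D$ is bounded by a constant. Put all outliers into one more cell $C_0$. Give each point a \emph{position} $\pi(u)$ and a \emph{charge} $h(u)$:
\[
 \big(\pi(u),h(u)\big):=
 \begin{cases}
  (\text{the center of the cell of }u,\ 0)&\text{if $u$ is inner},\\
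  (z,\ a(u)^q)&\text{if $u$ is an outlier}.
 \end{cases}
\]
The surrogate distance and the surrogate objective are
\[
 s(u,v):=\big(d^q(\pi(u),\pi(v))+h(u)+h(v)\big)^{1/q},
 \qquad
 g(T):=\min_{(A,B)\text{ split of }T}s[A,B].
\]
\emph{The algorithm returns a $k$-set that maximizes $g$.}

\subsubsection*{Solving the rounded instance}

\begin{lemma}\label{lem:solve}
A $k$-set $T$ maximizing $g$, and a split of $T$ attaining $g(T)$, can be found in time $O(n^2)+k^{O(N)}$.
\end{lemma}

\begin{proof}
Sort each cell by decreasing charge. Suppose we replace a point of $T$ by an earlier point of the same cell that is not in $T$. This maps the splits of $T$ bijectively to those of the new set. It preserves positions and lowers no charge, so $g$ does not decrease. Hence some maximizer consists of an initial segment of each cell. There are at most $(k+1)^{N+1}$ such $k$-sets, and we try them all.

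It remains to evaluate $g(T)$. For remote-clique and remote-star there are at most $k$ splits to try. For remote-bipartition,
\[
 s[A,B]^q=\frac1{|A|\,|B|}\sum_{u\in A,\ v\in B}d^q(\pi(u),\pi(v))
 +\frac1{|A|}\sum_{u\in A}h(u)+\frac1{|B|}\sum_{v\in B}h(v).
\]
Enumerate the at most $(k+1)^{N+1}$ possible choices for the numbers $|A\cap C_i|$. They determine the first term, because $\pi$ is constant on each cell and $B=T\setminus A$. Since $|A|\leq|B|$, the sum of the other two terms is smallest when $A$ takes the points of least charge from each $T\cap C_i$.
\end{proof}

\subsection{Analysis}

The rounding error is bounded by a constant plus a \emph{product} of a function of $u$ and a function of $v$. This is the right form for averaging over $A\times B$.

\begin{lemma}\label{lem:error}
For all $u,v\in X$, not necessarily distinct,
\[
 |s(u,v)-d(u,v)|\leq2\delta+2\delta\,a(u)\,a(v).
\]
\end{lemma}

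\begin{proof}
If both points are inner, then $s(u,v)=d(\pi(u),\pi(v))$, which is within $2\delta$ of $d(u,v)$.

Otherwise, assume by symmetry that $u$ is an outlier. Then $s(u,v)^q=a(u)^q+t^q$, where $t=a(\pi(v))$ if $v$ is inner and $t=a(v)$ if $v$ is an outlier. In both cases,
\[
 0\leq s(u,v)-a(u)\leq t\leq a(v)+\delta .
\]
The triangle inequality gives $|d(u,v)-a(u)|\leq a(v)$. So the error is at most $\delta+2a(v)$, and the claim follows from $\delta\,a(u)>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(A,B)$ be a split of any $k$-set $T$. By Lemma~\ref{lem:center} and~\eqref{eq:triangle}, we have $d[z,B]\leq1$ and $d[z,A]\leq1+d[A,B]$. The $L_q$-norm of $a(u)a(v)$ on $A\times B$ equals $d[z,A]\cdot d[z,B]$. Hence Lemma~\ref{lem:error} and Minkowski's inequality yield
\[
 \big|s[A,B]-d[A,B]\big|\leq2\delta+2\delta\,d[z,A]\,d[z,B]\leq4\delta+2\delta\,d[A,B],
\]
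that is,
\begin{equation}\label{eq:sandwich}
 (1-2\delta)\,d[A,B]-4\delta\ \leq\ s[A,B]\ \leq\ (1+2\delta)\,d[A,B]+4\delta .
\end{equation}
Take the minimum over all splits of $T$. Since $f(T)\leq\opt$ and $1=\rho\leq18\,\opt$, we obtain
\[
 |g(T)-f(T)|\leq2\delta f(T)+4\delta\leq74\delta\,\opt\qquad\text{for every $k$-set $T$.}
\]
A maximizer $T$ of $g$ therefore satisfies $f(T)\geq(1-148\delta)\,\opt\geq(1-\epsilon/q)\,\opt$, as required. The running time is $O(n^2k)+k^{O(N)}$ with $N\leq(300q/\epsilon)^{2D}$.
\end{proof}

\begin{remark}\label{rem:time}
The exponent can be reduced by letting the cells grow, as in the bisection scheme of~\cite{CEM}. Decompose the inner points with $a(u)\leq1$ using radius $\delta$. For each $j\geq1$, decompose those with $2^{j-1}<a(u)\leq2^j$ using radius $2^{j-1}\delta$. Then $N=O((8/\delta)^D\log(1/\delta))$, and $d(u,\pi(u))\leq\delta(1+a(u))$ for inner $u$. The proof of Lemma~\ref{lem:error} now gives the bound $2\delta(1+a(u))(1+a(v))$. Its norm on a split is at most $8\delta+4\delta\,d[A,B]$, twice the earlier bound, so it suffices to halve $\delta$.
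\end{remark}

\section{A PTAS for generalized min-bisection}\label{s:BP}

The min-bisection scheme that~\cite{CEM} uses as a subroutine is the case $k=n$ of the argument above.

\begin{corollary}
Fix $q\geq1$, $D\geq0$ and $0<\epsilon\leq1$. Given an $n$-point metric space $X$ of doubling dimension at most $D$, one can find in polynomial time a set $A\subseteq X$ of size $\lfloor n/2\rfloor$ with $\sum_{u\in A,\,v\notin A}d^q(u,v)\leq e^{\epsilon}\,\bp^q(X)$.
\end{corollary}

\begin{proof}
Run the algorithm for remote-bipartition with $k=n$, so that $\opt=f(X)$. If $\rho=0$, any bisection will do. Otherwise, let $(A,B)$ be the split given by Lemma~\ref{lem:solve}. Applying~\eqref{eq:sandwich} to this split and to an optimal one gives
\[
 (1-2\delta)\,d[A,B]\leq g(X)+4\delta\leq(1+2\delta)\,\opt+8\delta\leq(1+146\delta)\,\opt .
\]
As $\delta\leq1/150$, it follows that $d[A,B]\leq(1+150\delta)\,\opt=(1+\epsilon/q)\,\opt$. Taking $q$-th powers proves the claim.
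\end{proof}

\end{document}
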